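# A short proof of the biharmonicity criterion for orbits of Hermann actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the Ohno–Sakai–Urakawa criterion for biharmonic orbits of commutative Hermann actions by differentiating one explicit vector field. The proof needs no formula for the second fundamental form or the curvature, and no theorem on parallel mean curvature. Their trichotomy in cohomogeneity two follows, in every cohomogeneity, from the convexity of $\csc^2$. The same calculation shows that their companion results for $(K_2\times K_1)$-orbits in $G$ are false as stated: every such biharmonic orbit is minimal.

## 1. Setting and results

Let $M\subset N$ be a Riemannian submanifold, and let $\tau$ be the trace of its second fundamental form. Its bitension field [J] is
$$\tau_2=-\sum_i\Big(\nabla_{e_i}\nabla_{e_i}\tau-\nabla_{\nabla^M_{e_i}e_i}\tau+R(\tau,e_i)e_i\Big),$$
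where $(e_i)$ is an orthonormal frame of $M$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We call $M$ *biharmonic* if $\tau_2=0$, and *proper biharmonic* if also $\tau\neq0$.

Let $G$ be a compact connected semisimple Lie group with commuting involutions $\theta_1,\theta_2$. Let $K_i$ be an open subgroup of the fixed group of $\theta_i$, and let $\mathfrak g=\mathfrak k_i\oplus\mathfrak m_i$ be the eigenspace decomposition. Fix an inner product on $\mathfrak g$ invariant under $\operatorname{Ad}G$, $\theta_1$ and $\theta_2$. Then $K_2$ acts isometrically on $G/K_1$ (the *Hermann action*), and $K_2\times K_1$ acts isometrically on $G$.

Let $\mathfrak a\subset\mathfrak m_1\cap\mathfrak m_2$ be maximal abelian. It is classical that $G=K_2\exp(\mathfrak a)K_1$, so we consider orbits through $\exp H$ with $H\in\mathfrak a$. Tangent spaces at $\exp H$ and at $\exp(H)K_1$ are identified with $\mathfrak g$ and $\mathfrak m_1$ by left translation by $\exp H$.

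For $0\ne\lambda\in\mathfrak a$ put
$$\mathfrak g_\lambda=\{X:(\operatorname{ad}H)^2X=-\langle\lambda,H\rangle^2X\ \text{ for all }H\in\mathfrak a\},$$
$$m(\lambda)=\dim(\mathfrak g_\lambda\cap\mathfrak k_1\cap\mathfrak k_2),\qquad n(\lambda)=\dim(\mathfrak g_\lambda\cap\mathfrak k_1\cap\mathfrak m_2).$$
Call $\lambda$ a root if $\mathfrak g_\lambda\neq0$, and choose a positive root from each pair $\pm\lambda$. Form a list $(\lambda_j,\phi_j)$ in which each positive root $\lambda$ occurs $m(\lambda)$ times with $\phi_j=0$ and $n(\lambda)$ times with $\phi_j=\pi/2$. Put
$$\vartheta_j(H)=\langle\lambda_j,H\rangle+\phi_j,\qquad I=I(H)=\{j:\sin\vartheta_j(H)\ne0\}.$$

**Theorem 1.** *Let $H\in\mathfrak a$ and $\vartheta_j=\vartheta_j(H)$. The orbits through $\exp H$ in $G/K_1$ and in $G$ both have*
$$\tau=-\sum_{j\in I}\cot\vartheta_j\,\lambda_j. \tag{1}$$

*(a) The $K_2$-orbit in $G/K_1$ has*
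$$\tau_2=\sum_{j\in I}(\cot^2\vartheta_j-1)\langle\tau,\lambda_j\rangle\lambda_j. \tag{2}$$

*(b) The $(K_2\times K_1)$-orbit in $G$ has*
$$\tau_2=\sum_{j\in I}\cot^2\vartheta_j\,\langle\tau,\lambda_j\rangle\lambda_j. \tag{3}$$
*It is biharmonic if and only if it is minimal.*

Since $\cot(t+\pi/2)=-\tan t$, part (a) says that the Hermann orbit is biharmonic exactly when
$$\sum_{\substack{\lambda>0\\ \sin\langle\lambda,H\rangle\ne0}} m(\lambda)\langle\tau,\lambda\rangle\big(1-\cot^2\langle\lambda,H\rangle\big)\lambda+\sum_{\substack{\alpha>0\\ \cos\langle\alpha,H\rangle\ne0}} n(\alpha)\langle\tau,\alpha\rangle\big(1-\tan^2\langle\alpha,H\rangle\big)\alpha=0.$$
This is the main criterion of Ohno, Sakai and Urakawa [OSU, Theorem 4.1], for regular and singular orbits alike.

The hyperplanes on which some $\sin\vartheta_j$ vanishes cut $\mathfrak a$ into *cells*. These are bounded because $\mathfrak g$ has no centre. An *edge* is a relatively open one-dimensional face of a cell. As in [OSU], we count orbits by their parameters in a closed cell, which is the orbit space in the simply connected case.

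**Theorem 2.** *In any cohomogeneity, each edge contains at most two proper biharmonic orbits of the Hermann action.*

For $\dim\mathfrak a=2$ this is the trichotomy "one, two or none" of [OSU, Theorem 5.1]. Theorem 3 in Section 4 decides which alternative holds for every entry of the accompanying tables.

### Previous proofs and what is new

The proof of the criteria in [OSU] combines four inputs:

1. a biharmonicity criterion for submanifolds with parallel mean curvature [OSU15];
2. the parallelism of the mean curvature of the orbits, from [IST] and from a separate affine Weyl group argument in $G$;
3. the full second fundamental forms of the orbits [I, O16];
4. the curvature tensors of the ambient spaces.

The trichotomy is then obtained from the classification of symmetric triads, through twelve subsections of edge-by-edge computation. I know of no simpler proof in the literature. Ohno [O17] uses the same scheme for linear isotropy representations. Balado-Alves and Siffert [BS] give a concise formula for $\tau_2$ for principal orbits of diagonal cohomogeneity one metrics, computing the Laplacian and curvature terms separately. Formula (1) is known [GT, I, O16].

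Here one short identity, Lemma 4, replaces all four inputs and treats both actions at once. Theorem 2 uses no classification. Section 6 also removes the hypothesis that the involutions commute.

Lemma 4 is an instance of the classical fact that the Jacobi operator linearizes the tension field. Action fields are used to compute tension fields in [PS, BS]. The basis in Step 1 below is the standard one, as in [I], and we construct it for completeness.

Theorems 4.3 and 6.3 of [OSU], on orbits in $G$, cannot be proved as stated, and Theorem 1(b) replaces them. Section 5 gives a counterexample and locates the error. All references to [OSU] are to the arXiv text of December 2016. I have not compared it with the journal version.

## 2. Proof of Theorem 1

An *action field* is the vector field generated by a one-parameter subgroup of the acting group.

**Lemma 4.** *Let $M$ be the orbit through $p$ of an isometric action of a compact Lie group on $N$. Let $X_1,\dots,X_d$ be action fields whose values at $p$ form an orthonormal basis of $T_pM$. Define a vector field on $N$ by $F=\sum_i\nabla_{X_i}X_i$. If $F(p)\perp T_pM$, then at $p$*
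$$\tau=F,\qquad \tau_2=-\nabla_\tau F.$$

*Proof.* The normal part of $F(p)$ is $\tau(p)$. Its tangential part $\sum\nabla^M_{X_i}X_i$ vanishes by hypothesis. The summands defining $\tau_2$ are tensorial in $e_i$, so at $p$
$$-\tau_2=\sum_i\big(\nabla_{X_i}\nabla_{X_i}\tau+R(\tau,X_i)X_i\big).$$
Take a curve $\gamma$ with $\gamma'(0)=\tau(p)$. Let $\Phi_s$ be the flow of $X_i$, and put $f(s,t)=\Phi_s(\gamma(t))$. Then $f_s=X_i\circ f$. Since $\tau$ is invariant under the group, $f_t(s,0)=\tau(\Phi_s p)$. At $(0,0)$, the identity $D_tD_sf_s=D_sD_sf_t+R(f_t,f_s)f_s$ therefore reads
$$\nabla_\tau(\nabla_{X_i}X_i)=\nabla_{X_i}\nabla_{X_i}\tau+R(\tau,X_i)X_i.$$
Sum over $i$. ∎

It remains to write down $F$ along $\exp\mathfrak a$.

**Step 1: a basis.** The commuting skew operators $\operatorname{ad}Y$, $Y\in\mathfrak a$, give an orthogonal splitting $\mathfrak g=\mathfrak z\oplus\bigoplus_{\lambda>0}\mathfrak g_\lambda$. Here $\mathfrak z$ is the centralizer of $\mathfrak a$, and on $\mathfrak g_\lambda$ we have $\operatorname{ad}Y=\langle\lambda,Y\rangle J$ for an orthogonal complex structure $J$. Each $\theta_i$ is $-1$ on $\mathfrak a$, so it preserves the summands and anticommutes with $J$.

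Choose an orthonormal basis $S_j\in\mathfrak g_{\lambda_j}$ of $\mathfrak k_1\cap\mathfrak z^\perp$, with $S_j\in\mathfrak k_2$ if $\phi_j=0$ and $S_j\in\mathfrak m_2$ if $\phi_j=\pi/2$. Then
$$T_j=JS_j\qquad\text{and}\qquad A_j=\cos\phi_j\,S_j-\sin\phi_j\,T_j$$
form orthonormal bases of $\mathfrak m_1\cap\mathfrak z^\perp$ and $\mathfrak k_2\cap\mathfrak z^\perp$ respectively.

The bracket $[S_j,T_j]$ lies in $\mathfrak m_1\cap\mathfrak m_2$ and commutes with $\mathfrak a$ by the Jacobi identity, so it lies in $\mathfrak a$. Also $\langle[S_j,T_j],Y\rangle=\langle[Y,S_j],T_j\rangle=\langle\lambda_j,Y\rangle$. Thus, for $Y\in\mathfrak a$,
$$[S_j,T_j]=\lambda_j,\qquad \operatorname{Ad}(e^{-Y})A_j=\cos\vartheta_j(Y)\,S_j-\sin\vartheta_j(Y)\,T_j. \tag{4}$$

**Step 2: accelerations.** In $G$, the curve $e^{sZ}e^{sB}$ has left-translated velocity $u=\operatorname{Ad}(e^{-sB})Z+B$ and acceleration $u'+\frac12[u,u]=u'$. At $s=0$ these are $Z+B$ and $[Z,B]$.

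Write $Z=Z_{\mathfrak k}+Z_{\mathfrak m}\in\mathfrak k_1\oplus\mathfrak m_1$. For $B=-Z_{\mathfrak k}$ the curve starts horizontally for the Riemannian submersion $G\to G/K_1$. Its initial acceleration therefore projects to that of $e^{sZ}K_1$.

Now let $A\in\mathfrak k_2$, $B\in\mathfrak k_1$ and $Z=\operatorname{Ad}(e^{-Y})A$. Since $e^{sA}e^Y=e^Ye^{sZ}$, the corresponding action fields $X$ have the following values at $e^YK_1$ and $e^Y$:
$$
\begin{array}{llll}
\text{on }G/K_1,&\text{flow } yK_1\mapsto e^{sA}yK_1:& X=Z_{\mathfrak m},& \nabla_XX=[Z_{\mathfrak k},Z_{\mathfrak m}];\\[2pt]
\text{on }G,&\text{flow } y\mapsto e^{sA}ye^{sB}:& X=Z+B,&\nabla_XX=[Z,B].
\end{array}\tag{5}
$$

Put $\mathfrak v=\mathfrak z\cap\mathfrak k_2\cap\mathfrak m_1$. By (4) and (5), the tangent space at $Y=H$ of the orbit in $G/K_1$ is
$$\mathfrak v\oplus\operatorname{span}\{T_j:j\in I\}. \tag{6}$$
For the orbit in $G$ one adds $\mathfrak k_1$. Both tangent spaces are orthogonal to $\mathfrak a$.

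**Step 3: the field $F$.** Keep $\vartheta_j=\vartheta_j(H)$ fixed and let $Y$ vary in $\mathfrak a$.

On $G/K_1$, take the action fields of an orthonormal basis of $\mathfrak v$ and of $A_j/\sin\vartheta_j$ for $j\in I$. The latter equal $-T_j$ at $Y=H$, so we have an orthonormal basis of (6). The former have zero acceleration for every $Y$. Hence
$$F(Y)=-\sum_{j\in I}\frac{\sin\vartheta_j(Y)\cos\vartheta_j(Y)}{\sin^2\vartheta_j}\,\lambda_j. \tag{7}$$

On $G$, take the pairs $(A,0)$ and $(0,B)$, where $A$ and $B$ run through orthonormal bases of $\mathfrak v$ and $\mathfrak k_1$. Add the pairs $(A_j,-\cos\vartheta_j\,S_j)/\sin\vartheta_j$ for $j\in I$. Again these last fields equal $-T_j$ at $Y=H$, and the others have zero acceleration. Hence
$$F(Y)=-\sum_{j\in I}\frac{\sin\vartheta_j(Y)\cos\vartheta_j}{\sin^2\vartheta_j}\,\lambda_j. \tag{8}$$

In both cases $F(H)\in\mathfrak a$ is normal to the orbit, so Lemma 4 applies and gives (1). Constant vectors of $\mathfrak a$ are parallel along the flat totally geodesic torus $\exp\mathfrak a$ and along its image in $G/K_1$. Therefore
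$$\tau_2=-\frac{d}{dt}\Big|_{t=0}F(H+t\tau).$$
Differentiating (7) and (8) gives (2) and (3).

Finally, suppose that (3) vanishes. Pairing it with $\tau$ gives $\sum_{j\in I}(\cot\vartheta_j\langle\tau,\lambda_j\rangle)^2=0$. By (1), $|\tau|^2=-\sum_{j\in I}\cot\vartheta_j\langle\tau,\lambda_j\rangle=0$. Conversely, minimal submanifolds are biharmonic. ∎

## 3. Proof of Theorem 2

Parametrize the edge as $H=H_0+sv$. The set $I$ is constant along it, and $\mathbb Rv=\{\lambda_j:j\notin I\}^\perp$.

For $j\notin I$, formula (4) gives $\operatorname{Ad}(e^{-H})A_j=\pm S_j$. So $\exp(\mathbb RA_j)$ fixes the point $e^HK_1$, and hence fixes the vectors $\tau,\tau_2\in\mathfrak a$ there. These vectors thus commute with $S_j$, which means that they are orthogonal to $\lambda_j$. Both are therefore multiples of $v$.

Put $w_j=\langle\lambda_j,v\rangle$. Taking products and sums over the $j$ with $w_j\ne0$, all of which lie in $I$, define
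$$V(s)=\prod|\sin\vartheta_j|,\qquad \rho=\sum w_j^2,\qquad Q(s)=-(\log V)''=\sum w_j^2\csc^2\vartheta_j.$$
Pairing (1) and (2) with $v$ gives $|v|^2\tau=-(\log V)'v$ and $|v|^2\tau_2=(Q-2\rho)\tau$. So
$$\text{the orbit is proper biharmonic}\iff Q(s)=2\rho\ \text{ and }\ V'(s)\ne0. \tag{9}$$
The function $\csc^2$ is strictly convex between consecutive poles. Hence $Q$ is strictly convex and takes the value $2\rho$ at most twice. ∎

Note also that $Q\to\infty$ and $V\to0$ at both ends of the edge. Since $\log V$ is strictly concave, the edge contains exactly one minimal orbit, as is known from [HTST, I].

## 4. The exact numbers in cohomogeneity two

When the root system has type $B_2$, $C_2$ or $BC_2$, write $(m_1,n_1)$, $(m_2,n_2)$, $(m_3,n_3)$ for the multiplicities of $e_i$, $e_1\pm e_2$, $2e_i$ respectively. The systems $B_2$ and $C_2$ are similar. We write types I-B₂ and I-C₂ in the form $B_2$, and the other $B_2$ and $C_2$ types in the form $C_2$.

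In these cases the cell is an isosceles right triangle with an acute vertex at $0$. Its *outer* leg is the one not ending at $0$. The symbol $[P]$ means $1$ if $P$ holds and $0$ otherwise.

**Theorem 3.** *Under the stated conditions, the numbers of proper biharmonic orbits on the edges are as follows.*

| Row | Types | Conditions | Inner leg | Outer leg | Hypotenuse |
|---|---|---|---|---|---|
| 1 | B₂, C₂, BC₂, I-BC₂-A₁² | $n_2=n_3=0$; $m_2,m_3>0$ | 2 | 2 | 2 |
| 2 | I-B₂, I-C₂ | $n_2=n_3=m_3=0$; $m_1,n_1,m_2>0$ | $[n_1\ne m_1+2m_2]$ | $[m_1\ne n_1+2m_2]$ | 2 |
| 3 | I-BC₂-B₂ | $m_1=n_1$; $(n_2,m_3,n_3)=(2,1,0)$; $2\le m_2\le\min(m_1,6)$ | 0 | 0 | 2 |
| 4 | II-BC₂, III-BC₂ | $m_1=n_1>0$; $m_2=n_2>0$; $n_3>0$; $(m_3-n_3)^2\le4$ | 0 | 0 | 0 |
| 5 | III-B₂, III-C₂ | $m_1=n_1=0$; $m_2=n_2>0$; $m_3,n_3>0$; $(m_3-n_3)^2\le4$ | 0 | 0 | $[m_3\ne n_3]$ |

*For the isotropy types A₂ and G₂, where $n=0$ and $m$ is constant, every edge contains two, except that the G₂ edge not ending at $0$ contains none. For III-A₂ and III-G₂, where $m=n$, there are none.*

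Every pair and triad listed in [OSU, §5] satisfies the conditions given for its type, as one reads off from the multiplicities listed there. This is our only use of the classification.

*Proof.* Suppose first that $V=\mathrm{const}\cdot\sin^as\cos^bs$ on an edge $0<s<\pi/2$, with $a,b>0$. Put $z=\cot^2s$ and $c=2\rho-a-b$. Then $Q=a(1+z)+b(1+1/z)$, and (9) becomes
$$az+b/z=c,\qquad z\neq b/a. \tag{10}$$
On $z>0$, the function $az+b/z$ has minimum $2\sqrt{ab}$, and it equals $a+b$ at $z=1$ and $z=b/a$. So the number of solutions is
$$2\ \text{ if } c>a+b,\qquad [a\ne b]\ \text{ if }c=a+b,\qquad 0\ \text{ if }D:=c^2-4ab<0. \tag{11}$$

**A common form for rows 1–5.** Let $x_i=\langle e_i,H\rangle$. Using $\sin2t=2\sin t\cos t$, we get
$$\prod_j|\sin\vartheta_j|=\mathrm{const}\cdot\Big|\sin^r(u_1-u_2)\sin^r(u_1+u_2)\prod_{i=1}^2\sin^ku_i\cos^lu_i\Big|$$
and $\sum_j\langle\lambda_j,H\rangle^2=\kappa(u_1^2+u_2^2)$, with the following data.

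| Rows | $(u_1,u_2)$ | $k$ | $l$ | $r$ | $\kappa$ |
|---|---|---|---|---|---|
| 1, 2 | $(x_1,x_2)$ | $m_1+m_3$ | $n_1+m_3$ | $m_2$ | $m_1+n_1+2m_2+4m_3$ |
| 3 | $(x_1+x_2,x_1-x_2)$ | $m_2$ | $n_2$ | $m_1+m_3$ | $m_1+m_2+n_2+2m_3$ |
| 4, 5 | $(2x_1,2x_2)$ | $m_1+m_3$ | $n_3$ | $m_2$ | $\frac12m_1+m_2+m_3+n_3$ |

The cell is $0<u_2<u_1<\pi/2$. Its inner leg, outer leg and hypotenuse are $u=(s,0)$, $(\pi/2,s)$ and $(s,s)$. We obtain $V$ by discarding the factors that are constant on the edge. This gives, respectively,
$$(a,b,\rho)=(k+2r,\ l,\ \kappa),\qquad(k,\ l+2r,\ \kappa),\qquad(2k+r,\ 2l+r,\ 2\kappa).$$
Equation (10) now locates all the proper biharmonic orbits, and (11) counts them.

*Rows 1 and 2.* On the legs $c=a+b+4m_3$. On the hypotenuse $c=a+b+4m_2+8m_3$. When $m_3=0$, the conditions $a\ne b$ on the legs are those in the table.

*Row 3.* On the hypotenuse $c=a+b+4$. On the legs $c=m_2+4$, and $D$ equals $m_2^2-16m_1$ and $(m_2-4)^2-8m_1m_2$ respectively. Both are negative.

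*Rows 4 and 5.* Put $\delta=(m_3-n_3)^2\le4$. On the legs $c=m_3+n_3$, and $D$ equals
$$\delta-4n_3(m_1+2m_2)\qquad\text{and}\qquad\delta-4m_1n_3-8m_2(m_1+m_3)$$
respectively. Both are at most $4-8<0$. On the hypotenuse $c=a+b-2m_1$. If $m_1>0$, then $D=4\delta-8m_1(m_2+2n_3)\le16-24<0$. If $m_1=0$, then $c=a+b$ and $a-b=2(m_3-n_3)$.

**Types III-A₂ and III-G₂.** Use $m=n$ and $\cot t-\tan t=2\cot2t$. Summing over positive roots with $\langle\lambda,v\rangle\neq0$, we have
$$(\log V)'=2\sum m(\lambda)\langle\lambda,v\rangle\cot\langle2\lambda,H\rangle,\qquad Q-2\rho=4\sum m(\lambda)\langle\lambda,v\rangle^2\cot^2\langle2\lambda,H\rangle.$$
If the second sum vanishes, so does the first. Thus (9) has no solution.

**Type A₂.** On each edge, $V=\sin^{2m}s$ with $0<s<\pi$, and $\rho=2m$. The solutions of (9) are $s=\pi/4$ and $s=3\pi/4$.

**Type G₂.** Let $\xi$ and $\eta$ be the values on $H$ of the short and long simple roots. The positive roots take the values $\xi,\ \eta,\ \xi+\eta,\ 2\xi+\eta,\ 3\xi+\eta,\ 3\xi+2\eta$. The cell is given by $\xi,\eta>0$ and $3\xi+2\eta<\pi$.

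On the edge $(\xi,\eta)=(0,s)$ the nonconstant values are $s,s,s,s,2s$. Hence $(a,b,\rho)=(5m,m,8m)$ and $c=10m>a+b$, giving two solutions.

The other edges are $(s,0)$ with $0<s<\pi/3$, and $(\pi-2s,3s-\pi)$ with $\pi/3<s<\pi/2$. On both, the nonconstant values are $s,s,2s,3s,3s$, up to sign and multiples of $\pi$. Thus
$$(\log V)'=2m(\cot s+\cot2s+3\cot3s),\qquad Q-2\rho=2m(g-12),$$
where $g=\cot^2s+2\cot^22s+9\cot^23s$.

On the first of these edges, $V'$ changes sign between $\pi/6$ and $\pi/4$, while $g(\pi/6)=11/3$ and $g(\pi/4)=10$. By convexity, $g<12$ at the minimal orbit. Since $g\to\infty$ at both ends, (9) has two solutions.

On the second, put $t=\pi/2-s\in(0,\pi/6)$. The arithmetic–geometric mean inequality and the convexity of $\tan$ give
$$g>2\cot^22t+9\tan^23t\ge6\sqrt2\,\frac{\tan3t}{\tan2t}\ge9\sqrt2>12.$$
So there is no solution. ∎

Since $\mathfrak z\cap\mathfrak m_1=\mathfrak a\oplus\mathfrak v$, formula (6) shows that an orbit has codimension $\dim\mathfrak a+\#\{j\notin I\}$. In rows 1–5 this is $2+k$, $2+l$ and $2+r$ on the three edges respectively.

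## 5. Corrections to [OSU]

**Orbits in $G$.** Theorem 4.3 of [OSU] has the coefficients $\frac32-\cot^2\vartheta_j$ in place of $-\cot^2\vartheta_j$. Its proof takes the curvature of the bi-invariant metric to be $-[[X,Y],Z]$, whereas it is $-\frac14[[X,Y],Z]$. Restoring the factor turns the constant $2-\frac12$ into $\frac12-\frac12=0$, in agreement with (3). By Theorem 1(b), none of the proper biharmonic hypersurfaces asserted in [OSU, Theorem 6.3(1)] exists.

Here is an independent check. Case (1-14) of that theorem asserts two proper biharmonic orbits for $(\mathrm{SO}(3),\mathrm{SO}(2),\mathrm{SO}(2))$. Up to scale, the regular orbits lift to the tori $S^1(\cos t)\times S^1(\sin t)$ in the unit sphere $S^3$. But every proper biharmonic surface in $S^3$ is locally the sphere $S^2(1/\sqrt2)$ [CMO].

**The tables.** Theorem 3 agrees with the numbers of orbits tabulated in [OSU, §5], with three exceptions.

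1. In types I-B₂ and I-C₂, the outer leg contains at most one proper biharmonic orbit, not two. The computation in [OSU] assumes $m_3>0$ at this point.
2. The triad $(\mathrm{SO}(2+\mu+\nu),\mathrm{SO}(2+\mu)\times\mathrm{SO}(\nu),\mathrm{SO}(2)\times\mathrm{SO}(\mu+\nu))$ has $(m_1,m_2,n_1)=(\nu-2,1,\mu)$. Its inner leg contains none if $\nu=\mu$, and its outer leg contains none if $\nu=\mu+4$.
3. For $(\mathrm{SO}(4+2\mu),\mathrm{SO}(4)\times\mathrm{SO}(2\mu),\mathrm U(2+\mu))$ with $\mu\ge3$, the inner leg contains none, not two.

Some tabulated codimensions should also be replaced by the values given at the end of Section 4.

## 6. Non-commuting involutions

Theorems 1 and 2 remain true without $\theta_1\theta_2=\theta_2\theta_1$, with more general phases $\phi_j$. Commutativity was used only in choosing bases, and two changes suffice. For $\theta_1\theta_2$ of finite order, the first appears in [O21].

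**On $\mathfrak g_\lambda$.** The map $\theta_2\theta_1$ is unitary with respect to $J$. The antilinear involution $\theta_1$ conjugates it to its inverse, and so preserves its eigenspaces. Choose a unitary eigenbasis $S_j$ fixed by $\theta_1$, and define $\phi_j$ by $\theta_2S_j=e^{-2\phi_jJ}S_j$. Then $A_j=e^{-\phi_jJ}S_j$ lies in $\mathfrak k_2$, and $[S_j,JS_j]=[A_j,JA_j]$ lies in $\mathfrak m_1\cap\mathfrak m_2$. So (4) holds as before.

**On $\mathfrak z\cap\mathfrak k_2$.** Choose an orthonormal eigenbasis for the symmetric operator $(1+\theta_2)\theta_1$ on this space. The $\mathfrak m_1$-components of its members are orthogonal to each other and to $\mathfrak a$, and their span replaces $\mathfrak v$.

For a member $A$ we have $\theta_2\theta_1A\in-\theta_1A+\mathbb RA$. Hence $[A,\theta_1A]=-2[A_{\mathfrak k},A_{\mathfrak m}]$ lies in $\mathfrak z\cap\mathfrak m_1\cap\mathfrak m_2=\mathfrak a$. As a bracket of elements of $\mathfrak z$, it is also orthogonal to $\mathfrak a$, so it vanishes.

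For each member with $A_{\mathfrak m}\ne0$, use in Step 3 the action field of $A/|A_{\mathfrak m}|$ on $G/K_1$, and that of $(A,-A_{\mathfrak k})/|A_{\mathfrak m}|$ on $G$. By (5), these have zero acceleration along $\exp\mathfrak a$. Formulas (7) and (8), and the rest of both proofs, are unchanged.
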